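\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wo}{W_0^{1,2}(\Omega)}
\newcommand{\Tmax}{T_{max}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}

\title[Optimal data for a non-local degenerate problem]
{Optimal initial data and exact asymptotics in a degenerate non-local
parabolic problem from replicator dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

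\begin{abstract}
We study the homogeneous Dirichlet problem for
\[ u_t=u\Delta u+u\io|\na u|^2 \]
in an arbitrary open set $\Om\subset\R^N$. For nonnegative $u_0\in L^1(\Om)$,
a weak solution exists if and only if $\zeta\ln u_0\in L^1(\Om)$ for some
$\zeta\in\Wo$ that is positive on $\{u_0>0\}$. Uniqueness holds in a natural
class containing all locally positive weak solutions. We determine the
asymptotics for every value of the initial mass; in particular, blow-up always
occurs at the rate $(T-t)^{-1/2}$ and has a limit profile. For unit mass in
smooth bounded domains, we characterize the data that lead to convergence in
relative error and find the optimal exponential rate.\\[5pt]
{\bf Math Subject Classification (2020):} 35K65, 35A01, 35A02, 35B40, 35B44, 91A22.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^N$, $N\ge1$, be an open set, possibly unbounded or irregular.
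This paper concerns the problem
\begin{equation}\label{0}
\begin{cases}
u_t=u\Delta u+u\io|\na u|^2,& x\in\Om,\ t>0,\\
u(x,t)=0,& x\in\partial\Om,\ t>0,\\
u(x,0)=u_0(x),& x\in\Om,
\end{cases}
\end{equation}
where throughout $0\le u_0\in L^1(\Om)$ and $m:=\io u_0>0$. In the underlying
replicator model \cite[Appendix A]{KLW}, $u$ is a density of strategies, and its
relative growth rate is the pay-off $\Delta u$ minus the mean pay-off
$\io u\Delta u$.

\medskip\noindent
{\bf Critical mass under strongly degenerate diffusion.}\quad
Suppose for the moment that $\Om$ is a smooth bounded domain, and let $\Phi$
solve $-\Delta\Phi=1$ in $\Om$ with $\Phi|_{\partial\Om}=0$. Kavallaris,
Lankeit and Winkler \cite{KLW} constructed weak solutions under the hypothesis
\begin{equation}\tag{H}
u_0\in\Wo,\qquad 1/u_0\in L^\infty_{loc}(\Om),\qquad u_0/\Phi\in L^\infty(\Om).
\end{equation}
They showed that the mass tends to zero if $m<1$, is conserved if $m=1$, and
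becomes unbounded in finite time if $m>1$, with blow-up set $\overline\Om$.
For $m=1$, Lankeit \cite{La} proved that these solutions converge to
$\Phi/\io\Phi$ in $\Wo$. He gave no rate and left uniqueness open
\cite[Remark 2]{La}. For $\Om=\R^N$ and $m=1$, Lankeit and Winkler \cite{LW}
treated positive continuous data that vanish at infinity and belong to $L^p$
for some $p<1$. They estimated the growth of $\int_0^t\int|\na u|^2$ for
several types of spatial decay.

Already for the local equation $v_s=v\Delta v$, weak solutions are not unique
\cite{Ug,DL,BDU}, and positive solutions may fail forever to admit a lower bound
$c\Phi$ \cite{Wi}. In one dimension, there are recent results on uniqueness in
a class of strong solutions \cite{DG} and on existence for rough data in a
weighted variant \cite{PGH}. We know of no earlier necessary and sufficient
condition for solvability of \eqref{0}, and of no result on its blow-up rate.

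\medskip\noindent
{\bf Main results.}\quad
Let $\cT$ be the set of nonnegative functions in $\Wo\cap L^\infty(\Om)$ with
compact support in $\Om$. We agree that $\ln0=-\infty$ and $0\cdot\infty=0$,
and we abbreviate $E(t):=\io|\na u(\cdot,t)|^2$.

\begin{defn}\label{def}
Let $T\in(0,\infty]$. A nonnegative function
\[
u\in C^0([0,T);L^1(\Om))\cap L^2_{loc}([0,T);\Wo)\cap L^\infty_{loc}(\Om\times(0,T))
\]
with $u(\cdot,0)=u_0$ is a {\em weak solution} of \eqref{0} in $\Om\times(0,T)$ if
\begin{equation}\label{weak}
-\int_0^T\!\!\io u\varphi_t+\int_0^T\!\!\io\na u\cdot\na(u\varphi)
=\int_0^T E\io u\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\Om\times(0,T))$. It is {\em locally positive} if
$1/u\in L^\infty_{loc}(\Om\times[0,T))$. It is a {\em replicator solution} if
for all $\phi\in\cT$ and $t\in(0,T)$,
\begin{equation}\label{log}
\io\phi\ln u(\cdot,t)=\io\phi\ln u_0-\int_0^t\!\!\io\na u\cdot\na\phi
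+\io\phi\cdot\int_0^tE\qquad\mbox{in }[-\infty,\infty).
\end{equation}
\end{defn}

\begin{rem}
The weak solutions of \cite{KLW} are weak solutions in this sense. Identity
\eqref{log} is the integrated replicator law $(\ln u)_t=\Delta u+E$. Some such
condition is needed for uniqueness: even a steady state can emit a second weak
solution (Appendix A).
\end{rem}

The only hypothesis on the data will be the following.
\begin{itemize}
\item[(A)] There is $\zeta\in\Wo$ such that $\zeta>0$ a.e.\ in $\{u_0>0\}$ and
$\zeta\ln u_0\in L^1(\Om)$.
\end{itemize}
It holds if $u_0\in\Wo$, with $\zeta=\min\{u_0,1\}^2$. It also holds if
$\ln u_0\in L^1_{loc}(\Om)$ or if $u_0$ is lower semicontinuous, with a series
of bump functions for $\zeta$. It fails for some bounded functions that are
positive almost everywhere (Appendix A).

\begin{thm}\label{thm:ex}
Problem \eqref{0} has a weak solution in $\Om\times(0,T)$ for some $T>0$ if and
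only if {\rm(A)} holds. In that case there are $\Tmax\in(0,\infty]$ and a
replicator solution $u$ in $\Om\times(0,\Tmax)$ of which every replicator
solution is a restriction. It satisfies
\[
u\in C^0((0,\Tmax);\Wo)\cap L^\infty_{loc}((0,\Tmax);L^\infty(\Om)),
\]
and $\{u(\cdot,t)>0\}=\{u_0>0\}$ up to a null set for each $t<\Tmax$. Every
locally positive weak solution is a replicator solution, and is therefore
uniquely determined by $u_0$.
\end{thm}

In particular, under (H) our solution is the maximal solution of \cite{KLW},
and the uniqueness question of \cite{La} has a positive answer.

The long-time behaviour is governed by a torsion problem which depends on $u_0$
only through $\cD:=\{\phi\in\cT:\phi\ln u_0\in L^1(\Om)\}$. Let
$X:=\Wo\cap L^1(\Om)$ and
\[
I(\phi):=2\io\phi-\io|\na\phi|^2,\qquad P:=\sup_{\cD}I .
\]
Under (A) we have $P\in(0,\infty]$. If $P<\infty$, as is the case for bounded
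$\Om$, then $I$ has a unique maximizer $\Phi_*$ in the closure of $\cD$ in $X$
(Lemma \ref{lem:V}). If $\Om$ is bounded and $\ln u_0\in L^1_{loc}(\Om)$, then
simply $\Phi_*=\Phi$ and $P=\io\Phi$.

\begin{thm}\label{thm:long}
Assume {\rm(A)}, and let $u$ and $\Tmax$ be as in Theorem \ref{thm:ex}.

(i) If $m<1$, then $\Tmax=\infty$, and $\io u\to0$ and $t\io u\to P$ as
$t\to\infty$. If $P<\infty$, then $t\,u(\cdot,t)\to\Phi_*$ in $X$.

(ii) If $m=1$, then $\Tmax=\infty$, $\io u\equiv1$, and $E(t)\searrow1/P$ as
$t\nearrow\infty$. If $P<\infty$, then $u(\cdot,t)\to\Phi_*/P$ in $X$. If
$P=\infty$, then $u(\cdot,t)\to0$ in $L^\infty(\Om)$.

(iii) If $m>1$, then $T:=\Tmax<\infty$. There is $u_*\in X\cap L^\infty(\Om)$
with $\io|\na u_*|^2=\frac12$ and $\{u_*>0\}=\{u_0>0\}$ up to a null set, such
that as $t\nearrow T$,
\[
\sqrt{T-t}\;u(\cdot,t)\to u_*\ \mbox{ in }X,\qquad
\sqrt{T-t}\;\|u(\cdot,t)\|_{L^\infty(\Om)}\to\|u_*\|_{L^\infty(\Om)}.
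\]
\end{thm}

Thus the blow-up set is exactly the support of $u_0$, and $(T-t)E(t)\to\frac12$
regardless of $N$, $\Om$ and $u_0$. The profile $u_*$ is not universal (Remark
\ref{rem:profile}).

For the probability densities of case (ii), the speed of relaxation can be read
off from $u_0$, for all data and with absolute constants.

\begin{thm}\label{thm:K}
Assume {\rm(A)} and $m=1$, and let
\[
K(t):=\inf\Big\{\io\phi\ln\frac\phi{u_0}+t\Big(\io|\na\phi|^2-\frac1P\Big)
\ :\ 0\le\phi\in X,\ \io\phi=1\Big\}.
\]
Then
\[
\frac13K(t)\le\int_0^t\Big(E(\tau)-\frac1P\Big)d\tau\le\frac43K(t)
\qquad\mbox{for all }t>0.
\]
\end{thm}

For $\Om=\R^N$ and $u_0$ decaying like $e^{-|x|^\beta}$, this removes the loss
of $\eps$ in the exponent of \cite[Corollary 1.6]{LW}; see Appendix A.

In the setting of \cite{KLW,La} we can also decide when convergence is uniform
in relative error. Let $\cG$ be the Green operator of $-\Delta$ with Dirichlet
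conditions, and let
\[
\lambda_2:=\inf\Big\{\io|\na\psi|^2\ :\ \psi\in\Wo,\ \io\psi=0,\
\io\frac{\psi^2}\Phi=1\Big\}.
\]

\begin{thm}\label{thm:exp}
Let $\Om$ be a smooth bounded domain, $m=1$ and $\ln u_0\in L^1_{loc}(\Om)$.
Put $U:=\Phi/P$ and $\gamma:=\lambda_2/P$, where $P=\io\Phi$.

(i) The following are equivalent:
\begin{itemize}
\item[(a)] $\cG|\ln u_0|\le C\Phi$ a.e.\ for some $C>0$;
\item[(b)] $u(\cdot,t_0)\ge c\Phi$ a.e.\ for some $t_0>0$ and $c>0$;
\item[(c)] $\|u(\cdot,t)/U-1\|_{L^\infty(\Om)}\to0$ as $t\to\infty$.
\end{itemize}

(ii) If they hold, then there is $C>0$ such that for all large $t$,
\[
\|u(\cdot,t)/U-1\|_{L^\infty(\Om)}+\|\na(u(\cdot,t)-U)\|_{L^2(\Om)}
\le Ce^{-\gamma t}.
\]

(iii) There are data satisfying {\rm(H)} and (a) for which
$\|u(\cdot,t)-U\|_{L^1(\Om)}\ge ce^{-\gamma t}$ for all $t>0$, with some $c>0$.

(iv) For every nonincreasing $\omega:[0,\infty)\to(0,\infty)$ tending to zero,
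there are data satisfying {\rm(H)} for which
$\|u(\cdot,t)-U\|_{L^1(\Om)}\ge\omega(t)$ for all large $t$.
\end{thm}

Condition (a) holds if $\ln u_0\in L^q(\Om)$ for some $q>N$, for instance if
$u_0\ge c\Phi^k$ with some $c,k>0$. By (iv), the convergence theorem of
\cite{La} admits no rate under (H) alone.

The paper is arranged as follows. Section \ref{s2} proves Theorem \ref{thm:ex}.
The reduction to $v_s=v\Delta v$ is taken from \cite{LW}, and test functions
$\phi/u$ were used in \cite{KLW,La}. Our main step is to show that
$\int_0^s\na v$ follows the Hilbert space gradient flow of the convex conjugate
of the entropy relative to $u_0$, and that the value of this functional along
the flow is the mass $\io v$. This is a form of mirror descent (cf.\
\cite{Ch}); relative entropy is also the classical Lyapunov function of
replicator dynamics \cite{HS}. Section \ref{s3} derives Theorem \ref{thm:long}
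from a monotonicity property of B\'enilan--Crandall type \cite{BC}, known for
more regular data \cite{BDU}. Section \ref{s4} proves Theorem \ref{thm:K}, whose
upper bound follows a scheme from convex optimization \cite{Ch}. Section
\ref{s5} proves Theorem \ref{thm:exp}. Weighted eigenvalues play a similar role
for the fast diffusion and porous medium equations \cite{BF,JRX}.

\section{Replicator solutions: existence and uniqueness}\label{s2}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$\Hs:=L^2(\Om;\R^N)$, and we put $\cC:=\{\phi\in X:\phi\ge0\}$. Functions on
$\Om$ are extended by zero. By Nash's inequality
\begin{equation}\label{nash}
\|\phi\|_{L^2}^{1+2/N}\le C_N\|\na\phi\|\,\|\phi\|_{L^1}^{2/N},\qquad\phi\in X,
\end{equation}
an $L^1$-bounded sequence in $X$ converges in $\Wo$ as soon as its gradients
converge in $\Hs$.

For $a,b\ge0$ let $\eta(a,b):=a\ln\frac ab-a+b$, with $\eta(0,b)=b$ and
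$\eta(a,0)=\infty$ for $a>0$. This function is convex in $a$, and
\begin{equation}\label{eta}
(\sqrt a-\sqrt b)^2\le\eta(a,b)\le b+\eta(a',b)\qquad\mbox{for }0\le a\le a'.
\end{equation}
For nonnegative $\phi,f\in L^1(\Om)$ we define
\[
H(\phi|f):=\io\eta(\phi,f),\qquad
F(\phi|f):=H(\phi|f)-\io f=\io\Big(\phi\ln\frac\phi f-\phi\Big).
\]
Then $F(\cdot|f)\ge-\io f=F(f|f)$, and for $\lambda>0$,
\begin{equation}\label{scal}
F(\phi|\lambda f)=F(\phi|f)-\ln\lambda\io\phi,\qquad
F(\lambda\phi|\lambda f)=\lambda F(\phi|f).
\end{equation}
Hence $\cK(f):=\{\phi\in\cC:F(\phi|f)<\infty\}$ is a convex cone. By
\eqref{eta}, it contains every element of $\cC$ lying below one of its members.

\begin{lem}\label{lem:el}
Let $0\le f,g\in L^1(\Om)$ and $p\in\Hs$.

i) Each nonnegative $\phi\in\Wo$ is the limit, in $\Wo$ and a.e., of functions
$\phi_n\in\cT$ with $\phi_n\le\phi$.

ii) If $0\le\phi_n\le\phi\in L^1(\Om)$ and $\phi_n\to\phi$ a.e., then
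$F(\phi_n|f)\to F(\phi|f)$.

iii) The identity $\io\phi\ln g=\io\phi\ln f-(p,\na\phi)$ holds for all
$\phi\in\cT$ if and only if $F(\phi|g)=F(\phi|f)+(p,\na\phi)$ for all
$\phi\in\cC$.

iv) If $g\in\cC$ and $0\le\phi\in W^{1,2}(\R^N)$, then
$\psi_n:=\min\{\phi,ng\}$ belongs to $\cC$, and
$\liminf_n(\na g,\na\psi_n)\ge(\na g,\na\phi)$.
\end{lem}
\begin{proof}
For i), take $\phi_n=\min\{\phi,(\varphi_n)_+\}$ with
$\varphi_n\in C_0^\infty(\Om)$ converging to $\phi$ in $\Wo$ and a.e. Part ii)
follows from Fatou's lemma if $F(\phi|f)=\infty$, and from \eqref{eta} and
dominated convergence otherwise. For $\phi\in\cT$ we have
$F(\phi|f)=\io(\phi\ln\phi-\phi)-\io\phi\ln f$, so iii) follows from i) and
ii). In iv), $0\le\psi_n\le ng$ gives $\psi_n\in\cC$. Moreover
$(\na g,\na\psi_n)\ge\int_{\{\phi\le ng\}}\na g\cdot\na\phi$, and the right side
tends to $(\na g,\na\phi)$ because $\na g=0$ a.e.\ on $\{g=0\}$.
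\end{proof}

In particular, $\cD=\cT\cap\cK(u_0)$, and $\cD$ is dense in $\cK(u_0)$ with
respect to $X$. We first show that half of \eqref{log} is automatic. This yields
the necessity of (A).

\begin{lem}\label{lem:sub}
Let $u$ be a weak solution of \eqref{0}. Then \eqref{log} holds with ``$\le$'',
and with equality if $u$ is locally positive. Moreover, $u_0$ satisfies
{\rm(A)}. The same is true if $E$ is replaced by $0$ in \eqref{weak} and
\eqref{log}.
\end{lem}
\begin{proof}
Let $\phi\in\cT$, $\eps>0$ and $0<t_1<t<T$, and let a superscript $\delta$
denote mollification in space and time. Near
$\operatorname{supp}\phi\times[t_1,t]$ we have
\[
u^\delta_t=\na\cdot(u\na u)^\delta+(Eu-|\na u|^2)^\delta.
\]
We multiply by $\phi/(u^\delta+\eps)$ and integrate. Along a sequence
$\delta\to0$, this multiplier converges boundedly a.e.\ and its gradient
converges in $L^2$. Also, $(u\na u)^\delta$ converges in $L^2$, and the last
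term converges in $L^1$. Letting $\delta\to0$ and then $t_1\to0$, we obtain
\begin{multline*}
\io\phi\ln(u(t)+\eps)-\io\phi\ln(u_0+\eps)\\
=-\int_0^t\!\!\io\frac{u}{u+\eps}\na u\cdot\na\phi
-\int_0^t\!\!\io\frac{\eps\phi|\na u|^2}{(u+\eps)^2}
+\int_0^tE\io\frac{u\phi}{u+\eps}.
\end{multline*}
Since $\na u=0$ a.e.\ on $\{u=0\}$, the limit $\eps\searrow0$ gives the
inequality. If $u$ is locally positive, the second term on the right tends to
zero and we get equality.

If $\phi\in\cT$ and $\phi\le u(t)$, then
$\io\phi\ln u(t)\ge\io\phi\ln\phi>-\infty$, so the inequality shows that
$\phi\in\cD$. Choose $t_k\searrow0$ with $u(t_k)\in\Wo$ and $u(t_k)\to u_0$ a.e.
Applying Lemma \ref{lem:el} i) to each $u(t_k)$, we find countably many
$\phi_j\in\cD$ whose positivity sets cover $\{u_0>0\}$ up to a null set. Then
(A) holds with $\zeta=\sum_jc_j\phi_j$ and sufficiently small $c_j>0$.
\end{proof}

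The other half of \eqref{log} is an optimality condition.

\begin{lem}\label{lem:min}
Let $0\le f\in L^1(\Om)$ and $p\in\Hs$, and let $g$ minimize
$F(\cdot|f)+(p,\na\,\cdot)$ over $\cC$. Then the minimum equals $-\io g$, and
\begin{equation}\label{vi}
F(\phi|g)\le F(\phi|f)+(p,\na\phi)\qquad\mbox{for all }\phi\in\cC,
\end{equation}
with equality if $\phi\le Cg$ for some $C>0$.
\end{lem}
\begin{proof}
Comparison with $0$ shows that $g\in\cK(f)$. Varying among the multiples of $g$
gives $\io g\ln\frac gf=-(p,\na g)$, which identifies the minimum. Let
$\phi\in\cK(f)$. As $\theta\searrow0$, the integrable functions
$\theta^{-1}(\eta(g+\theta\phi,f)-\eta(g,f))$ decrease to $\phi\ln\frac gf$. By
minimality, their integrals are at least $-(p,\na\phi)$. Hence $\phi\ln\frac gf$
is integrable and
\[
\io\phi\ln\frac gf\ge-(p,\na\phi),
\]
which is \eqref{vi}. If $\phi\le Cg$, we apply this inequality to $\phi$ and to
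$Cg-\phi$. The sum of the two inequalities is an equality, so each of them is.
\end{proof}

For $0\le f\in L^1(\Om)$, let $\Psi(q):=F(\phi|f)$ if $q=-\na\phi$ with
$\phi\in\cC$, and $\Psi(q):=\infty$ for all other $q\in\Hs$. This functional is
convex with $\Psi(0)=0$. It is also lower semicontinuous: by \eqref{eta}, a bound
on $F(\phi_n|f)$ bounds $\phi_n$ in $L^1$, so that \eqref{nash} and Fatou's lemma
apply. Its convex conjugate is
\[
J_f(p):=\sup_{\phi\in\cC}\big\{-(p,\na\phi)-F(\phi|f)\big\}.
\]
By Fenchel duality, $\inf J_f=-\Psi(0)=0$. Moreover, $q\in\partial J_f(p)$ if and
only if $q=-\na g$ with $g$ as in Lemma \ref{lem:min}, and then $J_f(p)=\io g$.

We use the following facts from \cite[Chapters III and IV]{Br}. Let $J\ge0$ be
convex and lower semicontinuous on a Hilbert space, with $J(0)<\infty$. Then
\begin{equation}\label{flow}
-p'\in\partial J(p)\quad\mbox{a.e.},\qquad p(0)=0,
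\end{equation}
has a solution $p\in W^{1,2}_{loc}([0,\infty))$, and solutions are unique on
every interval $[0,s]$. At every $s>0$ the right derivative $p'_+(s)$ exists and
belongs to $-\partial J(p(s))$. It is right-continuous, and its norm is
nonincreasing. Finally,
\begin{equation}\label{expf}
J(p(s))=J(0)-\int_0^s\|p'\|^2,\qquad
p(s)=\lim_{n\to\infty}\Big(\mathrm{id}+\frac sn\partial J\Big)^{-n}0 .
\end{equation}
Integrating $\frac12\frac d{ds}\|p-q\|^2\le J(q)-J(p)$ for fixed $q$ shows that
$J(p(s))\to\inf J$ as $s\to\infty$.

From now on $f\not\equiv0$ satisfies (A). Let $p$ solve \eqref{flow} with
$J=J_f$, and define $v(s)=v_f(s)\in\cC$ by $\na v(s)=p'_+(s)$. Thus Lemma
\ref{lem:min} applies to $p(s)$ and $g=v(s)$ for every $s>0$. We put $v(0):=f$ and
\[
M(s):=\io v(s),\qquad D(s):=\|\na v(s)\|^2,\qquad V(s):=s\,v(s).
\]
Hypothesis (A) guarantees that no mass is lost at the initial time.

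\begin{lem}\label{lem:mass}
We have $M(s)=\io f-\int_0^sD$ for all $s>0$, and $M(s)\to0$ as $s\to\infty$.
Moreover, $v(s)\to f$ in $L^1(\Om)$ as $s\searrow0$.
\end{lem}
\begin{proof}
Since $M(s)=J_f(p(s))$, the first two claims follow once $J_f(0)=\io f$, that is,
$\inf_\cC H(\cdot|f)=0$. Approximate $\zeta$ from (A) by $\zeta_j\in\cT$ as in
Lemma \ref{lem:el} i). Then $\chi_k:=k\sum_{j\le k}\zeta_j$ belongs to $\cK(f)$,
and $\chi_k\to\infty$ a.e.\ in $\{f>0\}$. Take nonnegative
$f_n\in C_0^\infty(\Om)$ with $f_n\to f$ a.e. By \eqref{eta} and dominated
convergence,
\[
\lim_{n\to\infty}H(\min\{f_n,\chi_k\}|f)=H(\min\{f,\chi_k\}|f)
\le\int_{\{f>\chi_k\}}f,
\]
and the right side tends to zero as $k\to\infty$.

As $D$ is nonincreasing, Lemma \ref{lem:min} now gives
\[
H(v(s)|f)=\io f-M(s)-(p(s),\na v(s))\le2\int_0^sD .
\]
By \eqref{eta}, $\sqrt{v(s)}\to\sqrt f$ in $L^2(\Om)$ as $s\searrow0$.
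\end{proof}

By \eqref{nash}, $v$ belongs to $L^2_{loc}([0,\infty);\Wo)$ and is
right-continuous in $\Wo$ for $s>0$. A time discretization provides a
comparison principle.

\begin{lem}\label{lem:comp}
If $f\le\tilde f$ both satisfy {\rm(A)}, then $v_f\le v_{\tilde f}$. Moreover,
$V(s)$ is nondecreasing in $s$.
\end{lem}
\begin{proof}
For $h>0$ and any nonnegative $f\in L^1(\Om)$, the functional
$\Psi+\frac h2\|\cdot\|^2$ has a unique minimizer. Thus there is a unique
minimizer $g=:R_hf$ of $F(\phi|f)+\frac h2\|\na\phi\|^2$ over $\cC$. By
convexity, $g$ is as in Lemma \ref{lem:min} with $p=h\na g$. We claim that
\begin{equation}\label{disc}
F(\phi|g)=F(\phi|f)+h(\na g,\na\phi)\qquad\mbox{for all }\phi\in\cC.
\end{equation}
Only ``$\ge$'' needs proof, and we may assume $F(\phi|g)<\infty$. Then
$\psi_n:=\min\{\phi,ng\}\to\phi$ a.e. By Lemma \ref{lem:min}, \eqref{disc} holds
for $\psi_n$, and Lemma \ref{lem:el} ii) and iv) give the claim.

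Next, $R_h$ preserves order. Let $f\le\tilde f$ and $\tilde g:=R_h\tilde f$. On
$\{g>\tilde g\}$ we have $f>0$ a.e., and
\[
\eta(\tilde g,f)+\eta(g,\tilde f)-\eta(g,f)-\eta(\tilde g,\tilde f)
=(g-\tilde g)\ln(f/\tilde f)\le0 .
\]
Replacing $(g,\tilde g)$ by $(\min\{g,\tilde g\},\max\{g,\tilde g\})$ preserves
the sum of the Dirichlet integrals. Hence it does not increase the sum of the two
minimized functionals, and uniqueness of minimizers gives $g\le\tilde g$.

Now let $g_j:=R_h^jf$ and $p_j:=h\sum_{i=1}^j\na g_i$. Iterating \eqref{disc}
gives $F(\cdot|g_j)=F(\cdot|f)+(p_j,\na\,\cdot)$ on $\cC$. The left side is
minimal at $g_j$, so $-\na g_j\in\partial J_f(p_j)$. Therefore
$p_j=(\mathrm{id}+h\partial J_f)^{-j}0$ and $\io g_j=J_f(p_j)\le J_f(0)$. Let
$0<s_1<s_2$ have rational ratio, and let $h\to0$ with $s_1/h$ and $s_2/h$
integers. By \eqref{expf} and \eqref{nash},
\[
h\sum_{s_1<jh\le s_2}g_j\to\int_{s_1}^{s_2}v_f\qquad\mbox{in }L^2(\Om).
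\]
Hence $\int_{s_1}^{s_2}v_f\le\int_{s_1}^{s_2}v_{\tilde f}$, and right-continuity
gives $v_f\le v_{\tilde f}$.

Finally, $J_{\lambda f}=\lambda J_f$ by \eqref{scal}, so that
\begin{equation}\label{hom}
v_{\lambda f}(s)=\lambda v_f(\lambda s).
\end{equation}
For $\lambda\ge1$, comparison yields $V(\lambda s)\ge V(s)$.
\end{proof}

This monotonicity supplies all the regularity we need.

\begin{lem}\label{lem:reg}
For $s>0$ we have
\begin{equation}\label{semi}
(\na V(s),\na\phi)\le\io\phi\qquad
\mbox{for all }0\le\phi\in W^{1,2}(\R^N)\cap L^1(\R^N),
\end{equation}
\begin{equation}\label{linf}
\|V(s)\|_{L^\infty(\Om)}\le C_N\Big(\io V(s)\Big)^{2/(N+2)},
\end{equation}
and for $0<s_1<s_2$,
\begin{equation}\label{cauchy}
\|\na(V(s_2)-V(s_1))\|^2\le I(V(s_2))-I(V(s_1)).
\end{equation}
Moreover, $v\in C^0((0,\infty);X)$.
\end{lem}
\begin{proof}
Let $s'>s$ and $\psi\in\cC$ with $\psi\le Cv(s)$. By Lemma \ref{lem:comp},
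equality holds in \eqref{vi} at both times, and
\[
(p(s')-p(s),\na\psi)=\io\psi\ln\frac{v(s)}{v(s')}\le\ln\frac{s'}s\io\psi .
\]
Dividing by $s'-s$ and letting $s'\searrow s$ gives \eqref{semi} for $\psi$. The
general case follows from Lemma \ref{lem:el} iv). Thus $\Delta V\ge-1$ in all of
$\R^N$, and the mean value inequality gives
$V\le|B_r|^{-1}\io V+\frac{r^2}{2N}$ a.e.\ for each $r>0$. Optimizing in $r$
proves \eqref{linf}.

With $z:=V(s_2)-V(s_1)\ge0$, the right side of \eqref{cauchy} equals
\[
2\io z-2(\na V(s_2),\na z)+\|\na z\|^2,
\]
so \eqref{cauchy} follows from \eqref{semi}. Since
$\|z\|_{L^1}=s_2M(s_2)-s_1M(s_1)$, the function $V$ is continuous in $L^1$. By
\eqref{cauchy}, $I(V)$ is monotone, and hence $V$ has one-sided limits in $X$ at
each $s>0$. These limits must equal $V(s)$.
\end{proof}

We can now identify the equation solved by $v$.

\begin{lem}\label{lem:pde}
For all $\varphi\in C_0^\infty(\R^N)$ and $s>0$,
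\begin{equation}\label{pde}
\frac d{ds}\io v\varphi=-(\na v,\na(v\varphi)).
\end{equation}
Furthermore, $\{v(s)>0\}=\{f>0\}$ up to a null set, and
\begin{equation}\label{id}
F(\phi|v(s))=F(\phi|f)+\int_0^s(\na v,\na\phi)\qquad\mbox{for all }\phi\in\cC.
\end{equation}
Conversely, if $\hat v\in L^2_{loc}([0,S);\Wo)$ satisfies $\hat v(s)\in\cC$ and
\eqref{id} for a.e.\ $s\in(0,S)$, then $\hat v=v$ a.e.\ in $(0,S)$.
\end{lem}
\begin{proof}
We may assume $\varphi\ge0$. Let $s,s'>0$ and $\psi:=v(s)\varphi$. Then
\eqref{vi} holds at time $s'$, and with equality at time $s$. Hence
\[
\io(v(s)-v(s'))\varphi\le\io\psi\ln\frac{v(s)}{v(s')}
\le\big(p(s')-p(s),\na(v(s)\varphi)\big).
\]
Exchanging $s$ and $s'$ gives a bound in the other direction, and \eqref{pde}
follows because $v\in C^0((0,\infty);X)$.

Thus $v$ satisfies the conditions for a weak solution with $E$ replaced by $0$.
For $\phi\in\cT$, Lemma \ref{lem:sub} gives ``$\ge$'' in \eqref{id}, and Lemma
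\ref{lem:min} gives ``$\le$''. Lemma \ref{lem:el} iii) extends the identity to
$\cC$. The two positivity sets agree because $F(v(s)|f)<\infty$ and
$F(\zeta_j|v(s))<\infty$, with $\zeta_j$ from the proof of Lemma \ref{lem:mass}.

For the converse, let $\hat p(s):=\int_0^s\na\hat v$. By \eqref{id}, $\hat v(s)$
minimizes $F(\cdot|f)+(\hat p(s),\na\,\cdot)$ for a.e.\ $s$. So $\hat p$ solves
\eqref{flow}, and $\hat p=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The necessity of (A) and the claim on locally positive solutions are contained
in Lemma \ref{lem:sub}. Assume (A), let $v=v_{u_0}$, and put
\[
\kappa(s):=1-m+M(s)=1-\int_0^sD .
\]
Since $v(s)\not\equiv0$, both $M$ and $D$ are positive. By Lemma \ref{lem:mass},
$\kappa$ is therefore positive exactly on an interval $[0,S)$, where $S=\infty$
if $m\le1$ and $S<\infty$ if $m>1$. Define
\begin{equation}\label{trafo}
t(s):=\int_0^s\kappa,\qquad\Tmax:=\int_0^S\kappa,\qquad
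u(\cdot,t(s)):=\frac{v(s)}{\kappa(s)} .
\end{equation}
Then $E=D/\kappa^2$, and
\[
\int_0^{t(s)}E=-\ln\kappa(s),\qquad\int_0^{t(s)}\na u=p(s).
\]
Hence \eqref{pde} turns into \eqref{weak}, and \eqref{id} turns into \eqref{log}.
The regularity and positivity properties follow from Lemmas \ref{lem:mass},
\ref{lem:reg} and \ref{lem:pde}.

Let $\hat u$ be any replicator solution in $\Om\times(0,T)$. Put
\[
k(t):=\exp\Big(-\int_0^t\|\na\hat u\|^2\Big),\qquad s(t):=\int_0^t\frac1k,
\qquad\hat v(s(t)):=k(t)\hat u(t).
\]
By \eqref{log} and Lemma \ref{lem:el} iii), $\hat v$ satisfies \eqref{id}, so
$\hat v=v$. Then $dk/ds=-k^2\|\na\hat u\|^2=-D$, which gives
$k(t)=\kappa(s(t))$. Consequently $s(t)<S$, the function $s(\cdot)$ is inverse to
$t(\cdot)$, and $\hat u$ is a restriction of $u$.
\end{proof}

\section{Total mass and blow-up. Proof of Theorem \ref{thm:long}}\label{s3}
We keep $v=v_{u_0}$ and write $\cK:=\cK(u_0)$. By \eqref{id} and \eqref{scal},
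\begin{equation}\label{idu}
F(\phi|u(t_2))=F(\phi|u(t_1))
+\int_{t_1}^{t_2}\Big\{(\na u,\na\phi)-E\io\phi\Big\}
\end{equation}
for $\phi\in\cK$ and $0\le t_1\le t_2<\Tmax$. All terms are finite, and
$u(t)\in\cK$ for $t>0$. By density and scaling,
\begin{equation}\label{P}
P=\sup_\cK I=\sup_{0\ne\phi\in\cK}\frac{(\io\phi)^2}{\|\na\phi\|^2}.
\end{equation}

\begin{lem}\label{lem:V}
We have $\io V(s)\nearrow P$ as $s\nearrow\infty$. If $P<\infty$, then $V(s)$
increases and converges in $X$ to the unique maximizer $\Phi_*$ of $I$ in the
closure of $\cD$. In this case $\io\Phi_*=\|\na\Phi_*\|^2=P$, and
\begin{equation}\label{tors}
(\na\Phi_*,\na\phi)=\io\phi\qquad\mbox{for all }\phi\in\cK.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{semi} and \eqref{P},
\begin{equation}\label{chain}
\|\na V\|^2\le\io V\le I(V)\le P.
\end{equation}
So $L:=\lim_{s\to\infty}\io V(s)\le P$, and to prove $L\ge P$ we may assume
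$L<\infty$. Then $\|p(s)\|\le\|p(1)\|+\sqrt L\ln s$ for $s>1$. For $\phi\in\cD$,
\eqref{id} and \eqref{scal} give
\[
-L\le F(\phi|V(s))=F(\phi|u_0)+(p(s),\na\phi)-\ln s\io\phi .
\]
Dividing by $\ln s$ and letting $s\to\infty$, we find
$\io\phi\le\sqrt L\,\|\na\phi\|$. Hence $I(\phi)\le L$, and so $P\le L$.

If $P<\infty$, then monotonicity, \eqref{cauchy} and \eqref{chain} show that
$V(s)$ converges in $X$. The limit $\Phi_*$ lies in the closure of $\cD$ and
satisfies $I(\Phi_*)=\io\Phi_*=P$. It is the only maximizer, by strict concavity.
Maximality gives ``$\ge$'' in \eqref{tors}, and \eqref{semi} gives ``$\le$''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
(i) Here $\kappa(s)\to1-m>0$. Thus $t(s)/s\to1-m$, $\Tmax=\infty$ and
$\io u=M/\kappa\to0$. Since $tu=\frac{t(s)}{s\kappa(s)}V(s)$ and the factor tends
to $1$, the remaining claims follow from Lemma \ref{lem:V}.

(ii) Now $\kappa=M$, so $u=V/\io V$ has unit mass. For $s\ge1$ we have
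$M(s)\ge M(1)/s$, whence $\Tmax=\infty$. By \eqref{P} and \eqref{chain},
$1/P\le E\le1/\io V$, so $E\to1/P$. The convergence of $u$ follows from Lemma
\ref{lem:V} if $P<\infty$, and from \eqref{linf} if $P=\infty$.

To see that $E$ is nonincreasing, we subtract the identities \eqref{idu} for
$\phi=u(t_1)$ and $\phi=u(t_2)$, where $0<t_1<t_2$. This gives
\[
\Big(\int_{t_1}^{t_2}\na u,\ \na u(t_2)-\na u(t_1)\Big)
=-H(u(t_1)|u(t_2))-H(u(t_2)|u(t_1))\le0 .
\]
So $t\mapsto\|\frac1h\int_t^{t+h}\na u\|^2$ is nonincreasing for each $h>0$, and
we let $h\to0$.

(iii) In this case $S<\infty$, so $T<\infty$. The function $D$ is continuous and
positive at $S$. As $s\nearrow S$, we therefore have
\[
\kappa(s)=\int_s^SD\sim D(S)(S-s),\qquad
T-t(s)=\int_s^S\kappa\sim\tfrac12D(S)(S-s)^2 .
\]
Hence $\sqrt{T-t(s)}/\kappa(s)\to(2D(S))^{-1/2}$. The claims follow with
\[
u_*:=\frac{v(S)}{\sqrt{2D(S)}},
\]
because $V(s)\to V(S)$ in $X$ and $V(s)\nearrow V(S)$, so that also
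$\|V(s)\|_{L^\infty}\to\|V(S)\|_{L^\infty}$.
\end{proof}

\begin{rem}\label{rem:profile}
Let $u_0=\lambda f$ with $\io f=1$ and $\lambda>1$. By \eqref{hom}, $u_*$ is a
multiple of $v_f(\sigma)$, where $\int_0^\sigma\|\na v_f\|^2=1/\lambda$. Hence
$u_*/\io u_*\to f$ in $L^1(\Om)$ as $\lambda\to\infty$. Normalized blow-up
profiles are thus dense among the probability densities satisfying {\rm(A)}.
\end{rem}

\section{Unit mass. Proof of Theorem \ref{thm:K}}\label{s4}
Let $m=1$. Put $U:=\Phi_*/P$ if $P<\infty$, and $U:=0$ otherwise. By Lemma
\ref{lem:V}, any $\phi,\psi\in\cK$ of unit mass satisfy
\[
(\na(\phi-U),\na(\psi-U))=(\na\phi,\na\psi)-1/P .
\]
In particular, the nonincreasing function $e:=E-1/P$ equals $\|\na(u-U)\|^2$.
Let $\cE(t):=\int_0^te$.

\begin{proof}[Proof of Theorem \ref{thm:K}]
Only functions $\phi\in\cK$ of unit mass contribute to $K(t)$. For these,
\eqref{idu} reads
\begin{equation}\label{key}
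H(\phi|u(t))+\cE(t)=H(\phi|u_0)+\int_0^t(\na(u-U),\na(\phi-U)).
\end{equation}
The last integral is at most $\frac14\cE(t)+t\|\na(\phi-U)\|^2$. Taking the
infimum over $\phi$ gives $\frac34\cE(t)\le K(t)$.

Next we choose $\phi=u(t)$ in \eqref{key}. Since $e$ is nonincreasing,
\begin{equation}\label{Hup}
H(u(t)|u_0)\le\cE(t)+\int_0^t\sqrt{e(\tau)e(t)}\,d\tau\le2\cE(t).
\end{equation}
Also $te(t)\le\cE(t)$. Thus $K(t)\le H(u(t)|u_0)+te(t)\le3\cE(t)$.
\end{proof}

\section{Exponential convergence. Proof of Theorem \ref{thm:exp}}\label{s5}
We now work under the assumptions of Theorem \ref{thm:exp}, so that
$\Phi_*=\Phi$. By Hopf's lemma, $\Phi$ is comparable to the distance from
$\partial\Om$. Elliptic regularity then gives
\begin{equation}\label{green}
\cG g\le C(g)\Phi\qquad\mbox{for }0\le g\in L^q(\Om),\ q>N.
\end{equation}
This applies to $|\ln\Phi|$ and to $(\ln u_0)_+$. The uniqueness part of Lemma
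\ref{lem:pde} shows that
\begin{equation}\label{sep}
v_{\Phi/b}(s)=\frac\Phi{s+b}\qquad\mbox{for }b>0 .
\end{equation}
Let $0\le\chi\in L^\infty(\Om)$ and $\phi:=\cG\chi$. Then $\phi\in\cC$ is bounded,
and $\io\phi=\io\chi\Phi$. With $Z_f(s):=\int_0^sv_f$, identity \eqref{id} becomes
\begin{equation}\label{Z}
\io\phi\ln v_f(s)=\io\phi\ln f-\io\chi Z_f(s).
\end{equation}

\begin{lem}\label{lem:cone}
Conditions (a), (b) and (c) are equivalent.
\end{lem}
\begin{proof}
Assume (a), and let $f:=\min\{u_0,\Phi\}$. Then $f$ satisfies (A), and
$\cG|\ln f|\le C\Phi$ by \eqref{green}. By comparison, $v_f\le\Phi/(1+s)$. So
\eqref{Z} gives $\io\chi Z_f(s)\ge(\ln s-c_1)\io\chi\Phi$, with $c_1$ independent
of $\chi$ and $s$. For $s>1$, Lemma \ref{lem:comp} now yields
\[
(\ln s-c_1)\Phi\le Z_f(s)\le\Phi+sv_f(s)\ln s\le\Phi+V(s)\ln s .
\]
Since $V\le\Phi$ by Lemma \ref{lem:V}, we conclude that $V/\Phi\to1$ in
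$L^\infty(\Om)$. As $u=V/\io V$, this proves (c). Clearly (c) implies (b).

If (b) holds, then $v(s)\ge c\Phi$ for some $s>0$ and $c>0$, and \eqref{Z} gives
$\io\phi\ln u_0\ge\io\phi\ln(c\Phi)$. Hence
\[
\io\chi\,\cG|\ln u_0|=\io\phi|\ln u_0|
\le\io\phi\big(2(\ln u_0)_++|\ln(c\Phi)|\big)\le C\io\chi\Phi
\]
by \eqref{green}. This is (a).
\end{proof}

Put
\[
\rho:=\frac uU-1,\qquad w:=\ln(1+\rho),\qquad
\delta(t):=\|\rho(t)\|_{L^\infty(\Om)},\qquad h(t):=\io U(\rho-w).
\]
Consider an interval $[t_0,\infty)$ on which $\delta\le\frac12$. There
$F(\phi|u(t))$ is finite for all bounded $\phi\in\cC$. By \eqref{idu} and
linearity, every bounded $\phi\in\Wo$ therefore satisfies
\begin{equation}\label{w}
\io\phi\,(w(t_2)-w(t_1))=\int_{t_1}^{t_2}\Big\{-(\na(u-U),\na\phi)+e\io\phi\Big\}.
\end{equation}
Since $\io U\rho=0$, the choice $\phi=U$ gives $h'=-e$. Furthermore,
\begin{equation}\label{hq}
\frac1{2(1+\delta)}\io U\rho^2\le h\le\frac1{2(1-\delta)}\io U\rho^2 .
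\end{equation}
By the definition of $\lambda_2$, we have $e\ge\gamma\io U\rho^2$, and so
\begin{equation}\label{hode}
h'=-e\le-2\gamma(1-\delta)h\qquad\mbox{on }(t_0,\infty).
\end{equation}
To remove the factor $1-\delta$, we use De Giorgi's iteration.

\begin{lem}\label{lem:DG}
There is $C>0$ such that $\delta(t+1)\le C\big(e(t)+\sqrt{h(t)}\big)$ for all
$t>t_0$.
\end{lem}
\begin{proof}
Fix $q\in(2,3)$ such that $\Wo\subset L^{2/(3-q)}(\Om)$. Let
$\theta:=1-\frac2q$ and $d\mu:=U\,dx$. For $0\le z\in\Wo$, the inequalities of
H\"older, Hardy and Sobolev give
\[
\io\Big(\frac zU\Big)^qd\mu\le\Big(\io\frac{z^2}{U^2}\Big)^{\frac{q-1}2}
\Big(\io z^{\frac2{3-q}}\Big)^{\frac{3-q}2}\le C\|\na z\|^q,
\]
and hence
\begin{equation}\label{sob}
\io\frac{z^2}U\le C\mu(\{z>0\})^\theta\,\|\na z\|^2 .
\end{equation}

Fix $\sigma\in\{1,-1\}$ and $t>t_0$. For $k\ge Pe(t)$ let
\[
\beta(r):=\sigma(\sigma r-k)_+,\qquad B(r):=\int_0^r\frac{\beta(\xi)}{1+\xi}\,d\xi,
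\qquad y:=\io UB(\rho),
\]
and let $z:=(\sigma(u-U)-kU)_+$, so that $U\beta(\rho)=\sigma z$. Since
$|\rho|\le\frac12$,
\[
\frac13\io\frac{z^2}U\le y\le\io\frac{z^2}U.
\]
As a function of $w$, $B(\rho)$ is convex with derivative $\beta(\rho)$.
Therefore, as in \cite{AL}, $y(t_2)-y(t_1)$ lies between the two values of
\eqref{w} for $\phi=\sigma z(t_1)$ and $\phi=\sigma z(t_2)$. Since $z$ is
continuous in $\Wo$, $-\Delta U=1/P$, and $e$ is nonincreasing, we obtain
\begin{equation}\label{y}
y'=-\|\na z\|^2-\Big(\frac kP-\sigma e\Big)\io z\le-\|\na z\|^2
\qquad\mbox{on }[t,\infty).
\end{equation}

Let $\ell>Pe(t)$, $k_j:=\ell(2-2^{-j})$ and $\tau_j:=t+1-2^{-j}$. Let $y_j$ and
$z_j$ correspond to $k=k_j$, and put $Y_j:=y_j(\tau_j)/\ell^2$. At all times
$\tau\ge\tau_j$, Chebyshev's inequality and \eqref{y} give
$\mu(\{z_{j+1}>0\})\le3\cdot4^{j+1}Y_j$. Using \eqref{sob}, \eqref{y} and
$y_{j+1}\le y_j$, we find
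\[
2^{-j-1}y_{j+1}(\tau_{j+1})\le\int_{\tau_j}^{\tau_{j+1}}y_{j+1}
\le C(4^jY_j)^\theta\int_{\tau_j}^{\tau_{j+1}}\|\na z_{j+1}\|^2
\le C(4^jY_j)^\theta y_j(\tau_j).
\]
Thus $Y_{j+1}\le C8^jY_j^{1+\theta}$. By induction, $Y_j\le8^{-j/\theta}Y_0$
provided that $Y_0\le\eps_0$, for a suitable $\eps_0=\eps_0(\Om)>0$.

By \eqref{hq}, $Y_0\le3h(t)/\ell^2$. So whenever
$\ell>Pe(t)+(3h(t)/\eps_0)^{1/2}$, we have $y_j(t+1)\le\ell^2Y_j\to0$. This means
that $\sigma\rho(t+1)\le2\ell$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Part (i) is Lemma \ref{lem:cone}.

(ii) By (c), we can choose $t_0$ as above. Then \eqref{hode} gives
$h(t)\le Ce^{-\gamma t}$. Moreover, $e(t+1)\le\int_t^{t+1}e\le h(t)$, so Lemma
\ref{lem:DG} yields $\delta(t+2)\le C\sqrt{h(t)}$ for $t>t_0$. Hence
$\int_{t_0}^\infty\delta<\infty$, and \eqref{hode} improves the first bound to
$h(t)\le Ce^{-2\gamma t}$. The estimates for $\delta$ and $e$ follow.

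(iii) By Hardy's inequality, $\io\psi^2/\Phi\le C\|\na\psi\|\,\|\psi\|_{L^2}$. So
the infimum $\lambda_2$ is attained at some $\psi$. Testing the Euler--Lagrange
equation with $\Phi$ shows that the multiplier of the constraint $\io\psi=0$
vanishes. Thus $-\Delta\psi=\lambda_2\psi/\Phi$. If $\psi\in W_0^{1,q}(\Om)$ with
$2\le q<\infty$, then $\psi/\Phi\in L^q(\Om)$ by Hardy's inequality, and hence
$\psi\in W^{2,q}(\Om)$. Iterating, we get $\psi\in C^1(\overline\Om)$. We may
therefore rescale $\psi$ so that $|\psi|\le U$.

Let $u_0:=U+\eps\psi$ with $0<\eps\le\frac19$. These data have unit mass and
satisfy (H) and (a). Comparing $v$ with \eqref{sep} for $b=P/(1\pm\eps)$, we get
\[
\frac{1-\eps}{1+\eps}\le\frac uU\le\frac{1+\eps}{1-\eps}.
\]
So $\delta\le\frac14$ for all $t\ge0$, and \eqref{hq} and \eqref{hode} give
$h(t)\le\eps^2e^{-3\gamma t/2}$. By \eqref{w}, the function $a:=\io\psi w$
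satisfies $a'=-\gamma\io\psi\rho$. Hence $|a'+\gamma a|\le\gamma h$, and
\[
e^{\gamma t}a(t)\ge a(0)-2\eps^2\ge\eps\io\frac{\psi^2}U-3\eps^2 .
\]
The right side is positive for small $\eps$. Since $|a|\le2\|u-U\|_{L^1}$, the
claim follows.

(iv) Choose $r_k\searrow0$ so slowly that the sets $S_k:=\{\Phi<r_k\}$ satisfy
$\mu_k:=\int_{S_k}U\ge2\omega(k)$ for all large $k$. Take a Lipschitz function
$\Theta$ with $0<\Theta(r)\le r$ for $r>0$ and $\Theta\le e^{-k^2/\mu_k}$ on
$(0,r_k]$ for each $k$. Let $u_0:=c\,\Theta(\Phi)$, with $c$ chosen so that
$m=1$. Then (H) holds.

As $e$ is nonincreasing, \eqref{Hup} gives $H(u(t)|u_0)\le C(1+t)$. Since
$\eta\ge0$ and $\eta(a,b)\ge a\ln\frac1b-1$, it follows that
\[
\Big(\frac{k^2}{\mu_k}-\ln c\Big)\int_{S_k}u(t)\le C(k+2)+|\Om|
\qquad\mbox{for }t\in[k,k+1].
\]
For large $k$ this implies $\int_{S_k}u(t)\le\mu_k/2$. Therefore
$\|u(t)-U\|_{L^1}\ge\mu_k/2\ge\omega(t)$.
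\end{proof}

\section{Appendix A: Examples}
\noindent{\bf Positive bounded data without a solution.}\quad
Let $\Om$ be bounded, let $(q_j)$ enumerate the rationals, and put
\[
u_0(x):=\exp\Big(-\sum_j\frac{4^{-j}}{|x_1-q_j|}\Big).
\]
The series converges a.e., because $\sum_j2^{-j}|x_1-q_j|^{-1/2}$ is locally
integrable. So $0<u_0\le1$ a.e. Suppose that $\zeta\in\Wo$ and
$\zeta\ln u_0\in L^1(\Om)$. On almost every line parallel to the $x_1$-axis,
$\zeta$ is continuous and must vanish wherever $x_1$ is rational. Hence
$\zeta=0$. Thus (A) fails, and \eqref{0} has no weak solution.

\medskip\noindent{\bf Non-uniqueness of weak solutions.}\quad
Let $\Om$ be a ball and $u_0=\Phi/\io\Phi$, which is a steady state. Remove from
$\Om$ a hyperplane through its centre, and call the result $\Om'$. Since
\eqref{pde} holds for all $\varphi\in C_0^\infty(\R^N)$, the replicator solution
in $\Om'$ is a weak solution in $\Om$. It belongs to $W_0^{1,2}(\Om')$ for $t>0$,
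and so it is not stationary.

\medskip\noindent{\bf Exponentially decaying data.}\quad
Let $\Om=\R^N$ and $m=1$, and suppose that
$c_1e^{-\alpha_1|x|^\beta}\le u_0\le c_2e^{-\alpha_2|x|^\beta}$ with positive
constants. Then $P=\infty$, and we claim that
\[
c\,t^{\beta/(\beta+N+2)}\le\int_0^tE\le C\,t^{\beta/(\beta+N+2)}
\qquad\mbox{for large }t.
\]
Dilations of a fixed bump function give $K(t)\le C(R^\beta+tR^{-N-2})$ for all
$R\ge1$. Conversely, let $\phi\in\cK$ have unit mass. With
$g:=c_2e^{-\alpha_2|x|^\beta/2}$ and $R^\beta:=2\int\phi|x|^\beta$, we have
\[
\int\phi\ln\frac\phi{u_0}\ge\int\phi\ln\frac\phi g+\frac{\alpha_2}4R^\beta
\ge\frac{\alpha_2}4R^\beta-C .
\]
At least half of the mass of $\phi$ lies in $B_R(0)$, so \eqref{nash} gives
$\|\na\phi\|^2\ge cR^{-N-2}$. Optimizing in $R$ and applying Theorem \ref{thm:K}
proves the claim.

\end{document}
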